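\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kl}{\mathrm{kl}}

\title{The Simulation Cost of Verifying Error Control\\ in Bayesian Platform Trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The family-wise error rate (FWER) of a Bayesian platform trial is usually assessed by simulating a few scenarios, yet strong control concerns every scenario. We determine how many simulated trials are needed to verify strong control for arbitrary adaptive designs with binary outcomes. With $d$ event rates, at most $n$ patients per arm and tolerance $\eps$, the answer for fixed $d$ is of order $n^{d/2}\eps^{-2}$, up to one logarithm. One set of trials drawn from Jeffreys' prior attains this order. As $d$ grows, the exact exponential rate is the Shannon capacity of the binomial channel. We then prove that this cost can be avoided in two ways. If a design treats its $K$ experimental arms symmetrically, the cost is polynomial in $K$ for fixed $n$, and we find the order of its logarithm for all $K$ and $n$. If the simulations are postponed until the trial ends, posterior predictive sampling enforces strong control for any design, at a cost that does not grow when all sample sizes are scaled up. With high probability it leaves the conclusions of a valid design unchanged. The error guarantees hold in finite samples and allow outcome-adaptive randomization, delays and informative priors.
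\end{abstract}

\section{Background}

Platform trials compare several treatments with a shared control, and they may add arms, drop arms and change allocation ratios as data accrue. The error rates of such designs seldom have a closed form. They are estimated by simulation on a grid of plausible parameter values, and the sponsor argues that the grid is adequate \citep{fda}.

Much recent work makes each scenario cheaper to evaluate \citep{gentile}. \citet{hagar} model the joint sampling distribution of posterior probabilities in a platform trial from simulations at two sample sizes. Their thresholds are tuned under one scenario in which every null hypothesis is true. They leave general outcome-adaptive randomization, and scenarios in which only some null hypotheses are true, for future work. These scenarios matter. In examples of \citet{yang} and \citet{kojima}, the FWER is largest away from the usual global null.

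Rigorous guarantees are available in two forms. \citet{kojima} reduce strong control to finitely many scenarios for monotone rules in which arms interact only through the number still active. For arbitrary designs, \citet{yang} simulate at every point of a fine grid and bound the error rate between grid points. Where the error rate is near its limit, their grid must be refined in each of the $d$ directions as the tolerance $\eps$ shrinks. For a related calibration problem with only a Lipschitz assumption, \citet{zhao} shows that a cost of order $\eps^{-(d+2)}$ is unavoidable. To our knowledge, the cost that is intrinsic to verifying a trial design has not been determined.

In this paper, we determine it by proving upper and lower bounds in terms of a single quantity. Several ingredients are known. Importance sampling has been used to evaluate rejection probabilities over composite hypotheses \citep{elliott}, and \citet{chatterjee} relate its cost to the typical size of the likelihood ratio. Our lower bounds borrow from channel coding \citep{ppv} and sequential testing \citep{kaufmann}. Symmetric designs lead to the noisy permutation channel, studied for a fixed finite channel by \citet{makur} and \citet{tang}, and to the permutation mixtures of \citet{han} and \citet{liang}. Here the channel grows with the sample size and has mutually singular inputs, and we obtain matching bounds that are uniform in both $K$ and $n$. Our post-trial procedure uses the idea of restricting attention to a confidence set \citep{berger,dufour}.

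The article is organized as follows. Section \ref{sec:trial} recalls a motivating trial. Section \ref{sec:methods} defines designs and their verification. Section \ref{sec:theory} states the theorems and the algorithm, and Section \ref{sec:num} illustrates their size. Section \ref{sec:disc} discusses limitations. All proofs are in the appendices.

\section{The SSTARLET Trial}\label{sec:trial}

SSTARLET is the tuberculosis prevention trial studied by \citet{hagar}. It has a control arm, three experimental arms and three binary endpoints, which are modeled independently. An arm can be dropped at the interim analysis on the basis of any endpoint, after which its patients are reallocated. Final non-inferiority decisions concern adverse events and use robust mixture priors for two of the arms.

Because dropping one arm changes the sample sizes of the others, the decision for an arm can depend on event rates that do not appear in its hypothesis. A reviewer who is given only a simulator of the design therefore faces twelve unknown rates. We ask how many simulated trials would justify that reviewer in accepting the design.

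\section{Methods}\label{sec:methods}

\subsection{Notation}

There is a control arm $0$ and there are experimental arms $1,\dots,K$. Each arm enrolls at most $n$ patients. A \emph{cell} is an arm--endpoint pair. There are $d\ge K+1$ cells, with event rates $\theta\in[0,1]^d$, and cells $0,\dots,K$ correspond to the primary endpoint.

Let $Y\in\{0,1\}^{d\times n}$ have independent entries, those in row $i$ being Bernoulli$(\theta_i)$. Successive patients assigned to an arm receive successive entries of that arm's rows. We write $P_\theta$ for the law of $Y$, $p_\theta$ for its mass function and $S_i$ for the row totals.

\subsection{Trial Hypotheses and Decision Criteria}

For a margin $\delta\in[0,1/2]$, the null hypotheses are $H_{0,j}:\theta_j-\theta_0\ge\delta$, $j=1,\dots,K$. Let $I(\theta)$ index the true ones, and put $\Theta_0=\{\theta:I(\theta)\neq\emptyset\}$.

A \emph{design} is any randomized rule that maps $Y$ to a set $\mathcal R\subseteq\{1,\dots,K\}$ of rejected hypotheses. This covers every allocation rule, stopping rule, delay and prior. The FWER is
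\[
F(\theta)=\Pr\nolimits_\theta\{\mathcal R\cap I(\theta)\ne\emptyset\}.
\]
A design is \emph{valid} if $F(\theta)\le\alpha$ for all $\theta$.

When $d=K+1$, a design is \emph{exchangeable} if permuting the experimental rows of $Y$ permutes $\mathcal R$ accordingly, in distribution. Examples include Thompson sampling and drop-the-loser rules with a common prior and common thresholds. Any design with one endpoint becomes exchangeable if treatments are assigned to its experimental arms at random.

\subsection{Verification Criteria}

Throughout, $0<\eps\le\alpha\le1/6$ and $0<\eta\le1/4$. In one \emph{run}, we supply an array $Y$ to the design and observe $\mathcal R$, generated with fresh randomization. A \emph{verifier} for a class of designs performs runs and then passes or fails the design. With probability at least $1-\eta$, it must
\begin{itemize}
\item pass each valid design in the class, and
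\item fail each design in the class with $F(\theta)\ge\alpha+\eps$ for some $\theta$.
\end{itemize}
The arrays and the number of runs may be chosen adaptively. Grids, emulators and searches for the worst scenario are therefore all allowed. Let $R^*$ be the infimum, over verifiers for all designs, of the largest expected number of runs. Define $R^*_{\rm ex}$ likewise for exchangeable designs.

To treat the two classes together, let $G$ be the trivial group in the first case and the group of permutations of the experimental arms in the second. Let $\bar p_\theta=|G|^{-1}\sum_{g\in G}p_{g\theta}$, with corresponding law $\bar P_\theta$. Define $B_t$ as the infimum of the numbers $B$ for which some mass function $q$ on arrays satisfies
\begin{equation}\label{eq:cover}
\bar P_\theta\{\bar p_\theta(Y)>B\,q(Y)\}\le t\qquad\text{for all }\theta\in\Theta_0 .
\end{equation}
Informally, $B_t$ counts the scenarios that the trial's data can tell apart.

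\section{A Method for Verifying Error Control}\label{sec:theory}

\subsection{Theory}

Our first result shows that $B_t$ governs the cost of verification from both sides. Put
\[
N=\bigl(14\sqrt{nd}/\eps\bigr)^d .
\]

\begin{theorem}\label{thm:general}
Consider either class of designs.
\begin{enumerate}
\item[(a)] If $q$ and $B$ satisfy \eqref{eq:cover} with $t=\eps/4$, then Algorithm \ref{alg} is a verifier that uses $\lceil 48B\alpha\eps^{-2}\log(N/\eta)\rceil$ runs.
\item[(b)] Every verifier uses at least $B_{1/2}\,\alpha\eps^{-2}\log(1/\eta)/24$ runs, in expectation, on some valid design. It uses at least $(1-2\eta)B_{1/2}$ runs, in expectation, on every valid design.
\end{enumerate}
\end{theorem}

The last statement shows that the cost is not confined to unusual designs. A verifier that makes no structural assumption must pay it even for the simplest valid design. We now evaluate $B_t$.

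\begin{theorem}\label{thm:all}
For the class of all designs,
\[
\frac{\alpha\log(1/\eta)}{1536\,\eps^2}\Bigl(\frac{n}{2\pi e}\Bigr)^{d/2}
\le R^*\le
\Bigl\lceil\frac{48\,\alpha\log(N/\eta)}{\eps^2}\,(4n)^{d/2}\Bigr\rceil .
\]
The upper bound is attained by drawing the event rates of each simulated trial independently from $\mathrm{Beta}(1/2,1/2)$. Moreover, for fixed $n,\alpha,\eps,\eta$,
\[
\lim_{d\to\infty}\frac{\log R^*}{d}=C_n ,
\]
where $C_n$ is the Shannon capacity of the channel $\theta\mapsto\mathrm{Binomial}(n,\theta)$.
\end{theorem}

The power of $\eps$ thus does not depend on the dimension, and the factor $n^{d/2}$ cannot be removed. By \citet{xie}, $C_n=\frac12\log\{\pi n/(2e)\}+o(1)$. In a large platform, each additional event rate therefore multiplies the cost by about $0.76\sqrt n$.

Symmetry removes the exponential growth. Define
\[
L=\log\bigl(e+K/\sqrt n\bigr),\qquad D=\min\bigl\{n,\lceil\sqrt{nL}\rceil\bigr\},\qquad \Lambda=\log\binom{K+D}{K}.
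\]

\begin{theorem}\label{thm:ex}
There are universal constants $c,C>0$ such that, for exchangeable designs, all $K,n\ge1$ and all $t\in(0,1)$,
\[
B_{1/2}\ge e^{c\Lambda}/C\qquad\text{and}\qquad B_t\le e^{31\Lambda}/t .
\]
Consequently $c\Lambda-O(1)\le\log R^*_{\rm ex}\le C\Lambda+O(1)$, where the $O(1)$ terms depend only on $\alpha,\eps,\eta$.
\end{theorem}

Up to universal constant factors,
\[
\Lambda\asymp
\begin{cases}
K\log(e\sqrt n/K), & K\le\sqrt n,\\[2pt]
\sqrt n\,\{\log(eK/\sqrt n)\}^{3/2}, & \sqrt n\le K\le e^n,\\[2pt]
n\log K, & K\ge e^n .
\end{cases}
\]
For fixed $n$, the cost is polynomial in the number of arms. No monotonicity is assumed, the arms may interact in any symmetric way, and the true event rates may all differ.

Both theorems concern verification before the trial, when every scenario must be considered. After the trial, most scenarios are implausible. Suppose that each arm is certain to enroll at least $m\ge1$ patients, and put
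\[
\rho=\frac{n+m+1}{m+1},\qquad
N_{\rm loc}=\Bigl(\frac{18}{\eps}\sqrt{\frac{dn}{m}\log\frac{8d}{\alpha}}\Bigr)^d .
\]
Section \ref{sec:impl} defines a \emph{post-trial check}, which either confirms all of the trial's rejections or withdraws them all.

\begin{theorem}\label{thm:post}
Let $\eta\le\alpha/4$. The post-trial check uses $\lceil768\,\rho^d\eps^{-3}\log(N_{\rm loc}/\eta)\rceil$ runs and has the following properties.
\begin{enumerate}
\item[(a)] For every design, valid or not, the checked design has FWER at most $\alpha+\eps$ at every $\theta$.
\item[(b)] If the design is valid, then whatever the trial data, the check changes its conclusions with probability at most $\eta$.
\end{enumerate}
\end{theorem}

Since $\rho\le1+n/m$, this cost is bounded in terms of the ratio $n/m$, however large the trial is. By (b), a valid design loses at most $\eta$ in power under any scenario.

\subsection{Implementation}\label{sec:impl}

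Write $a_i=\arcsin\sqrt{\theta_i}$. Cut each axis $[0,\pi/2]$ into intervals of length $h=\eps/(4\sqrt{nd})$, the last possibly shorter. In each resulting box, choose one point for each nonempty value of $I(\theta)$ that occurs there. Call the set of chosen points $\mathcal N$. There are at most $7\sqrt{nd}/\eps$ intervals per axis and $2^K\le2^d$ points per box, so $|\mathcal N|\le N$. The grid is used only for reweighting. We do not simulate separately at its points.

\begin{algorithm}[ht]
\caption{Verification of strong FWER control}\label{alg}
\begin{algorithmic}[1]
\Require a design, $G$, $q$, $B$, a grid $\mathcal N$ with at most $N$ points, $\alpha$, $\eps$, $\eta$
\State Set $R=\lceil48B\alpha\eps^{-2}\log(N/\eta)\rceil$.
\State Draw $Y_1,\dots,Y_R$ independently from $q$, and run the design to obtain $\mathcal R_1,\dots,\mathcal R_R$.
\For{$\theta\in\mathcal N$}
\State Set $W_r(\theta)=\{|G|\,q(Y_r)\}^{-1}\sum_{g\in G}p_{g\theta}(Y_r)\,\mathbf 1\{\mathcal R_r\cap I(g\theta)\ne\emptyset\}$ for each $r$.
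\State Set $\widehat F(\theta)=R^{-1}\sum_{r}\min\{W_r(\theta),B\}$.
\EndFor
\State \Return pass if $\widehat F(\theta)<\alpha+\eps/4$ for all $\theta\in\mathcal N$, and fail otherwise.
\end{algorithmic}
\end{algorithm}

The arrays in Line 2 do not depend on the design. They can therefore be reused for $M$ candidate combinations of sample sizes (at most $n$ per arm) and thresholds. Replacing $\eta$ by $\eta/M$ makes the guarantees simultaneous, so a candidate may be selected after the results are seen.

The post-trial check is Algorithm \ref{alg} with $G$ trivial and the following inputs. Let $x_i$ be the number of events among the first $m$ outcomes of cell $i$. For $q$, draw $\theta_i\sim\mathrm{Beta}(x_i+1,m-x_i+1)$ independently, and then draw a new array from $P_\theta$. Take $B=16\rho^d/(\alpha\eps)$. Retain only the points of $\mathcal N$ with
\begin{equation}\label{eq:box}
\bigl|a_i-\arcsin\sqrt{x_i/m}\bigr|\le r_m:=\sqrt{\log(8d/\alpha)/m}\qquad\text{for all }i .
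\end{equation}
There are at most $2^K(2r_m/h+2)^d\le N_{\rm loc}$ such points, so we use $N_{\rm loc}$ in place of $N$. The trial's rejections are withdrawn if the algorithm returns fail. The whole check can be specified in the protocol.

\section{Numerical Illustration}\label{sec:num}

Under the sample size recommended by \citet{hagar}, each arm of SSTARLET receives between about 300 and 500 patients. Take $d=12$, $n=500$, $m=300$, $\alpha=0.05$ and $\eps=0.005$. With $\eta=0.05$, Theorem \ref{thm:all} gives $R^*\ge2.4\times10^9$. By Theorem \ref{thm:general}(b) and inequality \eqref{eq:ball} below, any verifier for all designs of this size needs more than $8\times10^6$ runs on average for each valid design. A study with $10^4$ replicates in each of a few dozen scenarios can therefore establish strong control only when it is combined with an argument about the structure of the design.

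For the same trial, the factor $(4n)^{d/2}$ in Theorem \ref{thm:all} is $6.4\times10^{19}$, and the factor $\rho^d$ in Theorem \ref{thm:post} is about $1.3\times10^5$. Doubling all sample sizes multiplies the first by 64 and leaves the second almost unchanged. These figures are evaluations of the bounds, whose constants we have not optimized.

\section{Discussion}\label{sec:disc}

We have shown what simulation can establish about strong error control in an arbitrary adaptive trial, and at what cost. A fine grid of separate simulations is unnecessary, since one set of trials drawn from a prior is nearly optimal. The remaining cost is the number of scenarios that the data can distinguish. It is reduced by treating arms symmetrically or by simulating after the data are available.

The results have limitations. We count runs of the design and do not bound the arithmetic needed to maximize $\widehat F$ over the grid. For exchangeable designs the weights involve matrix permanents, so Theorem \ref{thm:ex} does not give a polynomial-time algorithm. The lower bounds apply to verifiers that treat the design as a black box, and known structure can make verification much cheaper \citep{kojima}. We assume independent binary outcomes with rates that are constant over time. Finally, we have no lower bound matching Theorem \ref{thm:post}. Whether a post-trial check can avoid exponential dependence on $d$ remains open.

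\section*{Supplementary Material}

Appendices A--D prove Theorems \ref{thm:general}--\ref{thm:post} in order. For scalar $\theta$, let $f_\theta$ be the Binomial$(n,\theta)$ mass function, and let $q_0$ be its mixture under $\mathrm{Beta}(1/2,1/2)$. We use the bound of \citet[Lemma 1]{willems}:
\begin{equation}\label{eq:kt}
f_\theta(s)\le2\sqrt n\,q_0(s)\qquad\text{for all }\theta\text{ and }s .
\end{equation}
A distribution of row totals defines a distribution of arrays by ordering each row uniformly at random. Likelihood ratios then depend only on the totals. We write $\kl(u,v)$ for the Kullback--Leibler divergence between Bernoulli laws. A Euclidean ball of radius $r$ in $\mathbb R^k$ has volume at most $(2\pi er^2/k)^{k/2}$.

\appendix

\section{Proof of Theorem \ref{thm:general}}

\begin{lemma}\label{lem:net}
Each $\theta\in\Theta_0$ has a representative $\theta'\in\mathcal N$ with $I(\theta')=I(\theta)$ and $\mathrm{TV}(P_\theta,P_{\theta'})\le\eps/4$. In particular, $F(\theta')\ge F(\theta)-\eps/4$.
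\end{lemma}

\begin{proof}
Take the point of $\mathcal N$ in the same box with the same null set. The Hellinger affinity is $\prod_i\cos^n(a_i-a_i')$. Hence
$\mathrm{TV}^2\le1-\prod_i\cos^{2n}(a_i-a_i')\le ndh^2=\eps^2/16$.
\end{proof}

\begin{lemma}\label{lem:est}
Run Algorithm \ref{alg} on a design in the relevant class, and fix $\theta\in\mathcal N$.
\begin{enumerate}
\item[(i)] If $F(\theta)\le\alpha$, then $\Pr\{\widehat F(\theta)\ge\alpha+\eps/4\}\le\eta/N$.
\item[(ii)] If $F(\theta)\ge\alpha+3\eps/4$ and $\bar P_\theta\{\bar p_\theta>Bq\}\le\eps/4$, then $\Pr\{\widehat F(\theta)<\alpha+\eps/4\}\le\eta/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F(g\theta)=F(\theta)$ for $g\in G$, and $W_r(\theta)\le\bar p_\theta(Y_r)/q(Y_r)$. Truncation has no effect where $\bar p_\theta\le Bq$. So $\mu=\E\widehat F(\theta)$ satisfies
\[
F(\theta)-\bar P_\theta\{\bar p_\theta>Bq\}\le\mu\le F(\theta).
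\]
The summands of $\widehat F$ are independent and lie in $[0,B]$, and we apply the multiplicative Chernoff bounds. In case (i), $\mu\le\alpha$, so the probability is at most
\[
\exp\Bigl\{-\frac{R(\eps/4)^2}{B(2\alpha+\eps/4)}\Bigr\}\le\exp\Bigl\{-\frac{R\eps^2}{48B\alpha}\Bigr\}\le\frac\eta N .
\]
In case (ii), $\mu\ge\alpha+\eps/2$, and the probability is at most $\exp\{-R(\mu-\alpha-\eps/4)^2/(2B\mu)\}$. This is largest at $\mu=\alpha+\eps/2\le3\alpha/2$, which gives the same bound.
\end{proof}

Part (a) follows. For a valid design, apply Lemma \ref{lem:est}(i) and a union bound. If $F(\theta)\ge\alpha+\eps$, apply Lemma \ref{lem:est}(ii) to the representative of $\theta$.

For part (b), fix a verifier and a valid design $\varphi_0$ on which it uses $R<\infty$ runs in expectation. Let $q(y)$ be the expected number of runs at the array $y$ divided by $R$, and then average $q$ over $G$. For any $B<B_{1/2}$ there is a $\theta\in\Theta_0$ such that $A=\{\bar p_\theta>Bq\}$ has $\bar P_\theta(A)>1/2$. The set $A$ is $G$-invariant, so $P_\theta(A)>1/2$. For the same reason, the expected number of runs in $A$ is $Rq(A)\le R/B$.

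Let $\varphi_1$ reject every hypothesis on $A$ and agree with $\varphi_0$ elsewhere. It belongs to the class and has $F(\theta)>1/2\ge\alpha+\eps$. The verifier behaves identically on $\varphi_0$ and $\varphi_1$ until it performs a run in $A$, while its probabilities of passing them differ by at least $1-2\eta$. Thus $R/B\ge1-2\eta$.

Next take $\varphi_0$ to reject every hypothesis with probability $\alpha$, and none otherwise, whatever the array. Construct $A$ as above, and let $\varphi_1$ raise this probability to $\alpha+2\eps$ on $A$. Then $\varphi_1$ has $F(\theta)\ge\alpha+\eps$. The divergence between the two laws of the verifier's record equals the expected number of runs in $A$ times $\kl(\alpha,\alpha+2\eps)$. By data processing it is at least $\kl(1-\eta,\eta)$ \citep[Lemma 1]{kaufmann}. Therefore
\[
\tfrac13\log(1/\eta)\le\kl(1-\eta,\eta)\le\frac RB\,\kl(\alpha,\alpha+2\eps)\le\frac RB\cdot\frac{8\eps^2}{\alpha},
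\]
where we used $\eta\le1/4$ and $\kl(u,v)\le(u-v)^2/\{v(1-v)\}$. Letting $B\uparrow B_{1/2}$ proves both claims. \qed

\section{Proof of Theorem \ref{thm:all}}

\begin{lemma}\label{lem:pack}
Let $\nu$ be a probability measure on $\Theta_0$, and let $A_\theta$ be $G$-invariant sets of arrays. Suppose that $\int P_\theta(A_\theta)\,d\nu\ge3/4$ and that $\nu\{\theta:y\in A_\theta\}\le1/M$ for every $y$. Then $B_{1/2}\ge M/4$.
\end{lemma}

\begin{proof}
If \eqref{eq:cover} holds with $t=1/2$, then $P_\theta(A_\theta)=\bar P_\theta(A_\theta)\le1/2+Bq(A_\theta)$. Integrating gives $3/4\le1/2+B/M$.
\end{proof}

By \eqref{eq:kt}, $q=q_0^{\otimes d}$ satisfies \eqref{eq:cover} with $B=(4n)^{d/2}$ and $t=0$.

For the lower bound, let $\nu$ be uniform on $[0,1/4]\times[3/4,1]\times[0,1]^{d-2}$. On this set $H_{0,1}$ is true, and the density of $\nu$ is 16. Let $A_\theta=\{\|S/n-\theta\|^2\le d/n\}$. Since $\E\|S/n-\theta\|^2\le d/(4n)$, we have $P_\theta(A_\theta)\ge3/4$. The volume bound for balls and Lemma \ref{lem:pack} give
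\begin{equation}\label{eq:ball}
B_{1/2}\ge\frac1{64}\Bigl(\frac n{2\pi e}\Bigr)^{d/2}.
\end{equation}
Theorem \ref{thm:general} now yields the two inequalities.

For the limit, let $\nu_*$ be a capacity-achieving prior on $[0,1]$, with output law $q_*$. Then $\mathrm{KL}(f_\theta\|q_*)\le C_n$ for every $\theta$ \citep{kemperman}, and in particular $q_*>0$. Under $P_\theta$, the log likelihood ratio against $q_*^{\otimes d}$ is a sum of $d$ independent terms. Each has mean at most $C_n$ and variance bounded in terms of $n$. Chebyshev's inequality gives $B_{\eps/4}\le\exp\{dC_n+O(\sqrt d)\}$.

Conversely, let $\nu$ set $(\theta_0,\theta_1)=(0,1)$ and draw the other rates independently from $\nu_*$. Let $q_\nu=\int p_\theta\,d\nu$. For $u>0$, put $M=e^{(d-2)(C_n-u)}$ and $A_\theta=\{p_\theta>Mq_\nu\}$. The law of large numbers gives $\int P_\theta(A_\theta)\,d\nu\to1$, and Markov's inequality gives $\nu\{\theta:y\in A_\theta\}\le1/M$. Hence $B_{1/2}\ge M/4$ for large $d$. Since $\log\log N=o(d)$ and $u$ is arbitrary, the limit follows from Theorem \ref{thm:general}. \qed

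\section{Proof of Theorem \ref{thm:ex}}

Put $\Lambda(x)=\sum_{i=1}^K\log(1+x/i)$, so that $\Lambda=\Lambda(D)$. Concavity gives $\Lambda(bD)\le b\Lambda$ for $b\ge1$. We also have
\begin{equation}\label{eq:lam}
D\ge\sqrt n,\qquad \Lambda\ge\min(K,D)\log2,\qquad e^\Lambda\ge1+\max(K,D).
\end{equation}
These show that $\log\log N=O(\Lambda)+O(1)$. By Theorem \ref{thm:general}, it suffices to prove the two bounds on $B_t$.

\subsection{The Upper Bound}

Fix $\theta$. Write $f_j=f_{\theta_j}$ and $f=K^{-1}\sum_{j=1}^Kf_j$. Let $\tilde p$ be the law of the $K$ experimental totals after a uniformly random permutation.

\medskip\noindent\emph{Step 1: comparison with independent draws.} We claim that
\begin{equation}\label{eq:perm}
\sum_s\tilde p(s)^2/f^{\otimes K}(s)\le e^{2\Lambda},
\end{equation}
where sums run over the support. We follow the permanent method of \citet{han}, but use only a trace bound in place of a spectral gap.

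Let $\Gamma_{jl}=\sum_sf_j(s)f_l(s)/f(s)$. Expanding the square shows that the left side of \eqref{eq:perm} is $\mathrm{perm}(\Gamma)/K!$. The matrix $\Gamma/K$ is positive semidefinite and doubly stochastic, so its eigenvalues $\gamma_i$ lie in $[0,1]$. By \eqref{eq:kt},
\[
\sum_i\gamma_i=\sum_s\frac{\sum_jf_j(s)^2}{\sum_jf_j(s)}\le\sum_s\max_jf_j(s)\le2\sqrt n\le2D .
\]
Let $Z$ be a circular complex Gaussian vector with covariance $\Gamma$. Then $\|Z\|^2/K$ has the law of $\sum_i\gamma_iE_i$, where the $E_i$ are independent standard exponentials. Wick's formula and the arithmetic--geometric mean inequality give
\[
\mathrm{perm}(\Gamma)=\E\prod_j|Z_j|^2\le\E\Bigl(\sum_i\gamma_iE_i\Bigr)^K=K!\,[z^K]\exp\Bigl(\sum_{r\ge1}\frac{z^r}r\sum_i\gamma_i^r\Bigr).
\]
Since $\sum_i\gamma_i^r\le2D$ for every $r$, the last coefficient is at most $[z^K](1-z)^{-2D}\le e^{\Lambda(2D)}$. This proves \eqref{eq:perm}.

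\medskip\noindent\emph{Step 2: majorants of low dimension.} We construct vectors $g_u\in\mathbb R^{n+1}$, $u\in[0,1]$, that lie in one linear space of dimension at most $24D$ and satisfy
\begin{equation}\label{eq:maj}
g_u\ge f_u,\qquad\|g_u\|_1\le1+2e^{-L}.
\end{equation}
If $L\ge n$, then $D=n$ and we take $g_u=f_u$.

Otherwise put $w=\sqrt{L/n}<1$, and cover $[0,\pi/2]$ by at most $3/w$ intervals of length $w$. The vector $f_{\sin^2a}$ is an entire function of $a$. For complex $a$,
\[
\|f_{\sin^2a}\|_1=(|\sin a|^2+|\cos a|^2)^n=\cosh^n(2\,\mathrm{Im}\,a)\le\exp\{2n(\mathrm{Im}\,a)^2\}.
\]
By Cauchy's estimate, its Taylor coefficients $v_r$ at the midpoint $a_*$ of an interval satisfy $\|v_r\|_1\le w^{-r}e^{2L}$. Let $r_0=\lceil5L\rceil$, and define $b=\sum_{r>r_0}|v_r|(w/2)^r$, with absolute values taken coordinatewise. Then $\|b\|_1\le2^{-r_0}e^{2L}\le e^{-L}$. For $a$ in this interval and $u=\sin^2a$, set
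\[
g_u=b+\sum_{r\le r_0}v_r(a-a_*)^r .
\]
Then $f_u\le g_u\le f_u+2b$, which gives \eqref{eq:maj}. Each interval contributes at most $r_0+2\le8L$ dimensions, for a total of at most $24L/w\le24D$.

\medskip\noindent\emph{Step 3: one proposal for all scenarios.} We use the volume argument of \citet{blum}. Let $\mathcal C$ be the closed convex hull of the $g_u$, and let $\ell\le24D$ be its dimension. Let $U$ be uniform on $\mathcal C$, and define
\[
\tilde q(s_1,\dots,s_K)=\E\prod_jU(s_j).
\]
This does not depend on $\theta$. The point $g=K^{-1}\sum_jg_{\theta_j}$ lies in $\mathcal C$ and dominates $f$. With probability $v^\ell$, we have $U\in(1-v)g+v\mathcal C$, and hence $U\ge(1-v)f$. Therefore
\[
\tilde q\ge f^{\otimes K}\int_0^1K(1-v)^{K-1}v^\ell\,dv=f^{\otimes K}\Big/\binom{K+\ell}K\ge e^{-24\Lambda}f^{\otimes K}.
\]
Since $Ke^{-L}\le\min(K,\sqrt n)$, \eqref{eq:lam} and \eqref{eq:maj} show that $\tilde q$ has total mass at most $\exp(2Ke^{-L})\le e^{3\Lambda}$.

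Normalize $\tilde q$, and draw the control total independently from $q_0$. The control contributes a factor of at most $2\sqrt n\le e^{2\Lambda}$. By \eqref{eq:perm}, the resulting $q$ satisfies $\sum_y\bar p_\theta(y)^2/q(y)\le e^{31\Lambda}$ for every $\theta$. Markov's inequality gives $B_t\le e^{31\Lambda}/t$.

\subsection{The Lower Bound}

Let $C_0$ be a large universal constant, which is fixed in Case 2. Below, $C_1,C_2,\dots$ are universal constants. Note that $B_{1/2}\ge1/2$ always, because $\bar P_\theta\{\bar p_\theta\le Bq\}\le B$.

\medskip\noindent\emph{Case 1: $K\le C_0\sqrt n$.} If $n<144$, then $\Lambda$ is bounded and there is nothing to prove. Otherwise let $k=\min(K,\lfloor\sqrt n/12\rfloor)$. Give the last $K-k$ arms event rate 1, so that their totals equal $n$. For the control and the first $k$ arms, use the prior and the balls that led to \eqref{eq:ball}, with $d$ replaced by $k+1$.

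Let $A_\theta$ consist of the arrays in which, after some permutation of the experimental arms, the last $K-k$ totals equal $n$ and the other sample proportions lie in the ball. A given array produces at most $k!$ such vectors of proportions. Lemma \ref{lem:pack} gives
\[
B_{1/2}\ge\frac{\{n/(2\pi e)\}^{(k+1)/2}}{64\,k!}\ge\frac1{64}\Bigl(\frac{\sqrt n}{4.2k}\Bigr)^k .
\]
Here $\sqrt n/(4.2k)>e$, $k\le K\le C_1k$ and $D\le C_1\sqrt n$. Hence
\[
\Lambda\le K\log\{e(1+D/K)\}\le C_2\,k\log\{\sqrt n/(4.2k)\},
\]
which proves the bound in this case.

\medskip\noindent\emph{Case 2: $K>C_0\sqrt n$.} By the choice of $C_0$, we may assume that $L$ exceeds any given universal constant. Set $\theta_0=0$ and $\theta_K=1$, so that $H_{0,K}$ is true. Put $k=K-1$ and $J=\lceil D/4\rceil$. Then
\begin{equation}\label{eq:J}
k\ge\tfrac12\sqrt n\,e^L\ge2\sqrt n,\qquad J\le\min\bigl\{n,\ \tfrac n2+1,\ \tfrac12\sqrt{nL}\bigr\}.
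\end{equation}
We shall encode a vector in the first $J$ Fourier coefficients of the $k$ remaining rates, and recover it from their unordered totals.

\medskip\noindent\emph{Unbiased estimators.} Let $a$ be uniform on $[0,\pi/2]$, so that $u=\sin^2a$ has the $\mathrm{Beta}(1/2,1/2)$ law. The functions $\psi_r=\sqrt2\cos(2ra)$, $r\ge1$, are the nonconstant orthonormal polynomials in $u$. Let $S$ given $u$ have law $f_u$.

The operator $T\psi(u)=\E[\E(\psi\mid S)\mid u]$ is self-adjoint. We have $\E(u^r\mid S)=\prod_{i=1}^r(S+i-\frac12)/(n+i)$. So for $r\le n$, $T$ maps $u^r$ to a polynomial of degree $r$ with leading coefficient
\[
\lambda_r=\prod_{i=1}^r\frac{n-i+1}{n+i}.
\]
It follows that $T\psi_r=\lambda_r\psi_r$, as in \citet{dks}. Thus $h_r(S)=\E(\psi_r\mid S)/\lambda_r$ satisfies
\[
\sum_sf_u(s)h_r(s)=\psi_r(u),\qquad\sum_sq_0(s)h_r(s)^2=1/\lambda_r .
\]
For $r\le J$, \eqref{eq:J} gives $1/\lambda_r\le\exp\{r^2/(n-r+1)\}\le e^{L/2}$.

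\medskip\noindent\emph{Many coefficient vectors.} Let
\[
\mathcal U=\Bigl\{\xi\in\mathbb R^J:\ \sup_a\Bigl|\sum_{r=1}^J\xi_r\psi_r\Bigr|\le1\Bigr\}.
\]
By Bernstein's inequality for trigonometric polynomials, this supremum is at most twice the maximum over the midpoints of $4J$ equal subintervals of $[0,\pi/2]$. If $\xi$ has independent $N(0,1/J)$ coordinates, the $4J$ values are centered jointly normal with variances at most 2. The probability that all are at most $1/2$ in absolute value is at least the product of the marginal probabilities \citep{sidak}, each of which exceeds $1/4$.

The density of $\xi$ is at most $\{J/(2\pi)\}^{J/2}$, so $\mathrm{vol}(\mathcal U)\ge256^{-J}(2\pi/J)^{J/2}$. Put $\Delta=e^{-L/5}$. Comparing volumes, a maximal $\Delta$-separated subset of $\mathcal U$ has size
\[
M\ge(256\sqrt e\,\Delta)^{-J}\ge e^{JL/10}.
\]

\medskip\noindent\emph{Encoding and recovery.} For $\xi$ in this subset, let $H$ be the distribution of $a$ with density $1+\sum_r\xi_r\psi_r\in[0,2]$ relative to the uniform law. Let $a_j$ be its $(j-\frac12)/k$ quantile, and set $\theta_j=\sin^2a_j$ for $j=1,\dots,k$. The empirical distribution function $\widehat H$ of the $a_j$ satisfies $\|\widehat H-H\|_\infty\le1/(2k)$.

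Define $\widehat\xi_r=k^{-1}\sum_{j=1}^kh_r(S_j)$. Its mean is $\int\psi_r\,d\widehat H$. Integration by parts gives
\[
\E\widehat\xi_r-\xi_r=\pi r\,\bigl\langle\widehat H-H,\ \sqrt2\sin(2ra)\bigr\rangle,
\]
where the inner product is taken under the uniform law. Bessel's inequality yields $\|\E\widehat\xi-\xi\|\le\pi J/(2k)$.

For each $s$, the function $u\mapsto f_u(s)$ is unimodal. Its total variation is therefore at most $4\sqrt n\,q_0(s)$, by \eqref{eq:kt}. Another integration by parts gives
\[
\frac1k\sum_{j=1}^kf_{\theta_j}(s)\le2q_0(s)+\frac{2\sqrt n}k\,q_0(s)\le3q_0(s).
\]
Hence $\sum_r\mathrm{Var}(\widehat\xi_r)\le3Je^{L/2}/k$. By \eqref{eq:J}, $J/k\le\sqrt L\,e^{-L}$. So with probability at least $3/4$,
\[
\|\widehat\xi-\xi\|\le\sqrt{12}\,L^{1/4}e^{-L/4}+\tfrac\pi2\sqrt L\,e^{-L}<\Delta/2 .
\]

The vector $\widehat\xi$ can be computed from the unordered experimental totals after one total equal to $n$ is deleted. Let $A_\xi$ be the set of arrays that have such a total and satisfy $\|\widehat\xi-\xi\|<\Delta/2$. These $M$ sets are disjoint and $G$-invariant, so Lemma \ref{lem:pack} gives $B_{1/2}\ge e^{JL/10}/4$. Finally,
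\[
\Lambda\le D\log\{e(1+K/D)\}\le D(L+1)\le8JL .
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{thm:post}}

The number of runs follows from Line 1 of Algorithm \ref{alg}. Part (b) follows from Lemma \ref{lem:est}(i) and a union bound, conditionally on the trial data.

For part (a), first consider one cell. Write $f^{(k)}_\theta$ for the Binomial$(k,\theta)$ mass function. The posterior predictive law of the total $s$ is
\[
q(s\mid x)=\frac1\rho\binom mx\binom ns\Big/\binom{m+n}{x+s}.
\]
Therefore $f^{(m)}_\theta(x)f^{(n)}_\theta(s)/q(s\mid x)=\rho\,f^{(m+n)}_\theta(x+s)$, and
\[
\sum_xf^{(m)}_\theta(x)\sum_s\frac{f^{(n)}_\theta(s)^2}{q(s\mid x)}
=\rho\sum_sf^{(n)}_\theta(s)\sum_xf^{(m+n)}_\theta(x+s)\le\rho .
\]
Let $V_\theta(x)=\sum_yp_\theta(y)^2/q(y\mid x)$, now over all cells. By independence,
\begin{equation}\label{eq:V}
\E_\theta V_\theta(x)\le\rho^d\qquad\text{for every }\theta\in[0,1]^d .
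\end{equation}

Fix the true $\theta$. The check only withdraws rejections, so there is nothing to prove if $F(\theta)\le\alpha+\eps$. Otherwise let $\theta'$ be the representative from Lemma \ref{lem:net}, for which $F(\theta')\ge\alpha+3\eps/4$. Call $x$ \emph{good} if $\theta'$ satisfies \eqref{eq:box} and $V_{\theta'}(x)\le4\rho^d/\alpha$.

We have $\kl(\sin^2b,\sin^2a)\ge-2\log\cos(b-a)\ge(b-a)^2$. Under $\theta'$, Chernoff's bound therefore shows that \eqref{eq:box} fails with probability at most $2d\,e^{-mr_m^2}=\alpha/4$. By \eqref{eq:V}, the second condition also fails with probability at most $\alpha/4$. By Lemma \ref{lem:net}, the probability under $\theta$ that $x$ is not good is at most $\alpha/2+\eps/4$.

For good $x$, the point $\theta'$ is retained in the grid, and
\[
P_{\theta'}\{p_{\theta'}>Bq(\cdot\mid x)\}\le V_{\theta'}(x)/B\le\eps/4 .
\]
By Lemma \ref{lem:est}(ii), the check then passes with probability at most $\eta$. The probability that the checked design rejects any hypothesis is thus at most $\alpha/2+\eps/4+\eta\le\alpha$. \qed

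\begin{thebibliography}{99}\small

\bibitem[Berger and Boos(1994)]{berger} Berger, R.~L. and Boos, D.~D. (1994). P values maximized over a confidence set for the nuisance parameter. \emph{J. Amer. Statist. Assoc.}, 89, 1012--1016.

\bibitem[Blum and Kalai(1999)]{blum} Blum, A. and Kalai, A. (1999). Universal portfolios with and without transaction costs. \emph{Machine Learning}, 35, 193--205.

\bibitem[Chatterjee and Diaconis(2018)]{chatterjee} Chatterjee, S. and Diaconis, P. (2018). The sample size required in importance sampling. \emph{Ann. Appl. Probab.}, 28, 1099--1135.

\bibitem[Diaconis et~al.(2008)]{dks} Diaconis, P., Khare, K. and Saloff-Coste, L. (2008). Gibbs sampling, exponential families and orthogonal polynomials. \emph{Statist. Sci.}, 23, 151--178.

\bibitem[Dufour(2006)]{dufour} Dufour, J.-M. (2006). Monte Carlo tests with nuisance parameters. \emph{J. Econometrics}, 133, 443--477.

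\bibitem[Elliott et~al.(2015)]{elliott} Elliott, G., M\"uller, U.~K. and Watson, M.~W. (2015). Nearly optimal tests when a nuisance parameter is present under the null hypothesis. \emph{Econometrica}, 83, 771--811.

\bibitem[FDA(2019)]{fda} FDA (2019). \emph{Adaptive Designs for Clinical Trials of Drugs and Biologics: Guidance for Industry}.

\bibitem[Gentile et~al.(2026)]{gentile} Gentile, S., Schwartz, D.~E., Saha, R. and Trippa, L. (2026). Q-approximation of operating characteristics of clinical trial designs. arXiv:2603.20022.

\bibitem[Hagar et~al.(2025)]{hagar} Hagar, L., Maleyeff, L., Golchi, S. and Menzies, D. (2025). An efficient approach to design Bayesian platform trials. arXiv:2507.12647.

\bibitem[Han and Niles-Weed(2024)]{han} Han, Y. and Niles-Weed, J. (2024). Approximate independence of permutation mixtures. arXiv:2408.09341.

\bibitem[Kaufmann et~al.(2016)]{kaufmann} Kaufmann, E., Capp\'e, O. and Garivier, A. (2016). On the complexity of best-arm identification in multi-armed bandit models. \emph{J. Mach. Learn. Res.}, 17, 1--42.

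\bibitem[Kemperman(1974)]{kemperman} Kemperman, J.~H.~B. (1974). On the Shannon capacity of an arbitrary channel. \emph{Indag. Math. (Proc.)}, 77, 101--115.

\bibitem[Kojima et~al.(2026)]{kojima} Kojima, M., Sunami, H. and Takeda, K. (2026). Finite-boundary reduction and exact verification of strong familywise error in active-count-coupled multi-arm efficacy--toxicity monitoring. arXiv:2609.06886.

\bibitem[Liang and Han(2025)]{liang} Liang, Y. and Han, Y. (2025). Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions. arXiv:2509.12584.

\bibitem[Makur(2020)]{makur} Makur, A. (2020). Coding theorems for noisy permutation channels. arXiv:2007.07507.

\bibitem[Polyanskiy et~al.(2010)]{ppv} Polyanskiy, Y., Poor, H.~V. and Verd\'u, S. (2010). Channel coding rate in the finite blocklength regime. \emph{IEEE Trans. Inform. Theory}, 56, 2307--2359.

\bibitem[\v{S}id\'ak(1967)]{sidak} \v{S}id\'ak, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.}, 62, 626--633.

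\bibitem[Tang and Polyanskiy(2021)]{tang} Tang, J. and Polyanskiy, Y. (2021). Capacity of noisy permutation channels. arXiv:2111.00559.

\bibitem[Willems et~al.(1995)]{willems} Willems, F.~M.~J., Shtarkov, Y.~M. and Tjalkens, T.~J. (1995). The context-tree weighting method: basic properties. \emph{IEEE Trans. Inform. Theory}, 41, 653--664.

\bibitem[Xie and Barron(1997)]{xie} Xie, Q. and Barron, A.~R. (1997). Minimax redundancy for the class of memoryless sources. \emph{IEEE Trans. Inform. Theory}, 43, 646--657.

\bibitem[Yang et~al.(2022)]{yang} Yang, J., Thompson, T.~B. and Sklar, M. (2022). Guarantees for comprehensive simulation assessment of statistical methods. arXiv:2212.10042.

\bibitem[Zhao(2026)]{zhao} Zhao, R. (2026). Naive and honest critical values for simulation-based tests with nuisance parameters. arXiv:2612.03703.

\end{thebibliography}
\end{document}
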